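\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=20mm,bottom=30mm,left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\title{Exact semi-analytical cross section of muon pair production via photon fusion with a forward proton at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lowest-order $\gamma\gamma$-fusion spectrum of muon pairs in $pp\to p\mu^+\mu^-X$ is reduced to a three-fold integral of the proton form factors and structure functions with an elementary kernel. The formula is exact in both photon virtualities and in all masses, and it holds for any acceptance window of the forward detector. For full acceptance the cross section factorizes exactly into Nachtmann moments. For a quasi-real photon from the intact proton, a fiducial cross section is derived that includes the recoil of the pair and the acoplanarity cut.
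\end{abstract}

Muon pairs produced in photon fusion are among the cleanest probes of muon interactions at the Large Hadron Collider (LHC). New Physics can be recognized in them only against an accurate Standard Model prediction. Such a prediction is needed in particular for events with one proton registered in a forward detector, whose cross section has been measured by ATLAS~\cite{atlas}.

Godunov et al.~\cite{g1} wrote the distribution in the pair mass $W$ for $pp\to p\mu^+\mu^-X$ as a three-fold integral that needs no Monte Carlo simulation. They used the parton model and a leading-logarithm spectrum for the intact proton. Later they added form factors and $Z$ exchange~\cite{g3}, and obtained a four-fold integral for the fiducial spectrum of back-to-back muons~\cite{g2}. All three papers assume that each photon carries a small fraction of the energy of its source. Calculations free of these approximations are numerical~\cite{lpair,szczurek,superchic,hl}. At fixed $W$ they involve seven nontrivial integrations, or five if the muon angles are integrated out as in~\cite{budnev}.

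Here we show that the exact result requires only three integrations, as many as the approximate one (Eq.~\eqref{main}). We then derive its factorized form, Eq.~\eqref{fact}, and a fiducial formula, Eq.~\eqref{fid}, which removes the back-to-back approximation at no cost in the number of integrations. The closest earlier result concerns point-like beams: the exact two-photon luminosities for $e^+e^-\to e^+e^-X$ go back to Bonneau, Gourdin and Martin~\cite{bgm} (see also~\cite{hadrotops}). Our variables are boost parameters of the kind used in multiperipheral models~\cite{bcp}; for point-like beams they are equivalent to Schuler's Monte Carlo variables~\cite{galuga}. To our knowledge, the kernel for a dissociating proton with a detector window, its factorization and the fiducial formula are new.

Let the protons have momenta $p_i$ and mass $m_p$, and let them emit photons with momenta $q_i=p_i-p_i'$. The muons have momenta $k_{1,2}$ and mass $m$. We denote $s=(p_1+p_2)^2$, $k=q_1+q_2$, $W^2=k^2$, $Q_i^2=-q_i^2$ and
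\begin{equation}
 \nu=q_1q_2=\frac{W^2+Q_1^2+Q_2^2}{2},\quad X=\nu^2-Q_1^2Q_2^2,\quad
 x_i=-\frac{Q_i^2}{2p_iq_i},\quad r_i=\sqrt{1+\frac{4m_p^2x_i^2}{Q_i^2}}.
\end{equation}
We start from the two-photon cross section of~\cite{budnev}, written with structure functions as in~\cite{superchic}:
\begin{gather}
 d\sigma=\frac{(4\pi\alpha)^2}{Q_1^2Q_2^2}\,\frac{\sqrt X\,R}{\sqrt{(p_1p_2)^2-m_p^4}}
 \prod_{i=1,2}\frac{dx_i}{x_i^3}\,\frac{d^3p_i'}{(2\pi)^32E_i'},\nonumber\\
 R=\rho_1^{\mu\mu'}\rho_2^{\alpha\alpha'}\int M_{\mu\alpha}M^*_{\mu'\alpha'}
 \frac{(2\pi)^4\delta^{(4)}(k-k_1-k_2)\,d\Gamma}{4\sqrt X}.\label{master}
\end{gather}
Here $M$ is the $\gamma^*\gamma^*\to\mu^+\mu^-$ amplitude, $d\Gamma$ is the muon phase space, and muon spins are summed. The density matrices are
\begin{equation}\label{rho}
 \rho_i^{\mu\mu'}=-A_i\,\tilde g_i^{\mu\mu'}+B_i\,u_i^\mu u_i^{\mu'},\qquad
 A_i=2x_iF_1(x_i,Q_i^2),\quad B_i=r_i^2F_2(x_i,Q_i^2),
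\end{equation}
where $n_i=q_i/Q_i$, $\tilde g_i=g+n_in_i$, and $u_i$ is the unit vector along the part of $p_i$ orthogonal to $q_i$. For an intact proton $x_i=1$, the factor $dx_i/x_i^3$ is omitted, and $A_i$, $B_i$ are given by the Sachs form factors:
\begin{equation}\label{elastic}
 A_i=G_M^2(Q_i^2),\qquad B_i=G_M^2(Q_i^2)+\frac{4m_p^2}{Q_i^2}G_E^2(Q_i^2).
\end{equation}

In the rest frame of the pair, $q_1=(\tilde\omega_1,0,0,\tilde q)$ and $q_2=(\tilde\omega_2,0,0,-\tilde q)$, with $\tilde\omega_i=(\nu-Q_i^2)/W$ and $\tilde q=\sqrt X/W$. The scalar polarization vectors are $e_1=(\tilde q,0,0,\tilde\omega_1)/Q_1$ and $e_2=(\tilde q,0,0,-\tilde\omega_2)/Q_2$. Consider real polarizations $c_1e_1+s_1n_\perp$ and $c_2e_2+s_2n'_\perp$, where the transverse unit vectors $n_\perp$, $n'_\perp$ make an angle $\tilde\varphi$. By rotation and reflection symmetry, contracting the integral in $R$ with them gives
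\begin{equation}\label{six}
 s_1^2s_2^2\Big(\sigma_{TT}+\tfrac12\tau_{TT}\cos2\tilde\varphi\Big)+s_1^2c_2^2\sigma_{TS}+c_1^2s_2^2\sigma_{ST}+c_1^2c_2^2\sigma_{SS}-4c_1s_1c_2s_2\,\tau_{TS}\cos\tilde\varphi .
\end{equation}
This defines the six standard functions of $W^2$, $Q_1^2$ and $Q_2^2$~\cite{budnev}. They are given in closed form in the Appendix, with an optional cut on the muon polar angle in this frame. Only $\sigma_{TT}$ and $\sigma_{TS}$ at $Q_1=0$ were kept in~\cite{g1,g3}. We keep all six.

The remaining kinematics is simplest in terms of the hyperbolic angles
\begin{equation}\label{angles}
 \cosh Y=\frac{p_1p_2}{m_p^2},\qquad \sinh a_i=\frac{Q_i}{2m_px_i},\qquad
 \cosh b=\frac{\nu}{Q_1Q_2},\qquad \sinh h=\frac{p_2q_1}{m_pQ_1},
\end{equation}
with $Y,b>0$. Let $v$ be the unit vector along the part of $p_2$ orthogonal to $q_1$. Then
\begin{gather}
 p_i=m_p(u_i\cosh a_i+n_i\sinh a_i),\qquad p_2=m_p(v\cosh h-n_1\sinh h),\nonumber\\
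 n_2=e_1\sinh b-n_1\cosh b,\qquad e_2=e_1\cosh b-n_1\sinh b.\label{vectors}
\end{gather}
From now on $c_0=u_1v$, $c_1=e_1v$, $c_2=e_2u_2$ and $s_j=\sqrt{c_j^2-1}$. Computing $p_1p_2$, $p_2n_2$ and $p_2e_2$ from~\eqref{vectors}, we find
\begin{equation}\label{cs}
 c_0=\frac{\cosh Y-\sinh a_1\sinh h}{\cosh a_1\cosh h},\quad
 c_1=\frac{\cosh b\sinh h-\sinh a_2}{\sinh b\cosh h},\quad
 c_2=\frac{\sinh h-\sinh a_2\cosh b}{\cosh a_2\sinh b}.
\end{equation}
The transverse parts of $v$ and $u_2$ both point along that of $p_2$, so
\begin{equation}\label{parallel}
 v=c_1e_1+s_1n_\perp,\qquad u_2=c_2e_2+s_2n_\perp,\qquad s_1\cosh h=s_2\cosh a_2 .
\end{equation}
The vectors $u_1$, $v$, $e_1$ are future-directed timelike unit vectors orthogonal to $n_1$. They exist if and only if $c_0\ge1$ and $c_1\ge1$, and Eq.~\eqref{vectors} then reconstructs all the momenta. These conditions read $\cosh Y\ge\cosh(h+a_1)$ and $\sinh(h-b)\ge\sinh a_2$. The physical region is therefore
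\begin{equation}\label{region}
 a_2+b\le h\le Y-a_1 .
\end{equation}

To transform the phase space, we use the identity
\[
 d^4q=\frac{d(qP)\,d(qP')\,dQ^2\,d\psi}{2\sqrt{(PP')^2-P^2P'^2}},
\]
where $\psi$ is the azimuth in the plane orthogonal to $P$ and $P'$. We take $(P,P')=(p_1,p_2)$ for $q_1$ and $(P,P')=(p_2,q_1)$ for $q_2$. The square roots equal $m_p^2\sinh Y$ and $m_pQ_1\cosh h$. Each mass-shell delta function gives $1/2$, the azimuth of $q_1$ gives $2\pi$, and $d(p_2q_1)=m_pQ_1\cosh h\,dh$. Hence
\begin{equation}\label{ps}
 \frac{d^3p_1'}{2E_1'}\frac{d^3p_2'}{2E_2'}=\frac{\pi^2}{8m_p^2\sinh Y}\,dQ_1^2\,dQ_2^2\,dW^2\,dh\,\frac{d\psi}{2\pi}.
\end{equation}

The integration over $\psi$ can be done on the density matrix itself. Rotating $q_2$ at fixed $p_2$ and $q_1$ is equivalent to rotating $u_1$ around $v$, and $u_1$ enters $R$ only through $\rho_1$. The average of $u_1u_1$ is $c_0^2\,vv+\frac12s_0^2(vv-\tilde g_1)$. Thus the averaged matrix has the same form as~\eqref{rho}:
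\begin{equation}\label{bar}
 \bar\rho_1=-\bar A\,\tilde g_1+\bar B\,vv,\qquad \bar A=A_1+\tfrac12B_1s_0^2,\qquad \bar B=B_1P_2(c_0),
\end{equation}
where $P_2(c)=(3c^2-1)/2$. The tensor $-\tilde g_i$ is the sum over the two transverse polarizations minus $e_ie_i$, and by~\eqref{parallel} we need Eq.~\eqref{six} only at $\tilde\varphi=0$. We obtain
\begin{equation}\label{diff}
 d\sigma=\frac{\alpha^2\sqrt X}{8\pi^2s(s-4m_p^2)}\,\bar R\;dh\,dW^2\prod_{i=1,2}\frac{dQ_i^2}{Q_i^2}\frac{dx_i}{x_i^3},
\end{equation}
where
\begin{gather}
 \bar R=2\bar\rho_1^T\big(2\rho_2^T\sigma_{TT}+\rho_2^S\sigma_{TS}\big)+\bar\rho_1^S\big(2\rho_2^T\sigma_{ST}+\rho_2^S\sigma_{SS}\big)
 +\bar BB_2\,s_1s_2\big(\tfrac12s_1s_2\tau_{TT}-4c_1c_2\tau_{TS}\big),\label{Rbar}\\
 \bar\rho_1^T=\bar A+\tfrac12\bar Bs_1^2,\quad \bar\rho_1^S=\bar Bc_1^2-\bar A,\quad
 \rho_2^T=A_2+\tfrac12B_2s_2^2,\quad \rho_2^S=B_2c_2^2-A_2.\nonumber
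\end{gather}
Note that the interference terms survive the azimuthal integration when $Q_1\neq0$.

The integration over $h$ is elementary as well. Put $y=\sinh h$ and $N=1+y^2$. By~\eqref{cs}, the quantities $L_0=c_0\cosh h$, $L_1=c_1\cosh h$ and $c_2$ are linear in $y$. Hence $\rho_2^T$, $\rho_2^S$ and
\[
 \mathcal A=A_1N+\tfrac12B_1(L_0^2-N),\qquad \mathcal B=\tfrac12B_1(3L_0^2-N),\qquad \Omega=(c_2^2-1)\cosh a_2
\]
are quadratic in $y$. The six functions do not depend on $y$. Therefore $\bar R=\Pi(y)/\cosh^4h$ with the polynomial
\begin{align}
 \Pi(y)\equiv\sum_{n=0}^6\Pi_ny^n={}&\big[2N\mathcal A+\mathcal B(L_1^2-N)\big]\big(2\rho_2^T\sigma_{TT}+\rho_2^S\sigma_{TS}\big)\nonumber\\
 &+\big[\mathcal BL_1^2-N\mathcal A\big]\big(2\rho_2^T\sigma_{ST}+\rho_2^S\sigma_{SS}\big)
 +\mathcal BB_2\Omega\big(\tfrac12\Omega\,\tau_{TT}-4L_1c_2\tau_{TS}\big).\label{Pi}
\end{align}
With $t=\tanh h$ and $C=\cosh h$, the antiderivatives $J_n(h)$ of $\sinh^nh/\cosh^4h$ are
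\begin{gather}
 J_0=t-\frac{t^3}3,\quad J_1=-\frac1{3C^3},\quad J_2=\frac{t^3}3,\quad J_3=\frac1{3C^3}-\frac1C,\quad J_4=h-t-\frac{t^3}3,\nonumber\\
 J_5=C+\frac2C-\frac1{3C^3},\qquad J_6=\frac{tC^2-5h}2+2t+\frac{t^3}3 .\label{J}
\end{gather}

The forward detector changes only the limits of this integral. Let the first proton stay intact and lose the fraction $\xi$ of its energy $E=\sqrt s/2$. Then $2p_2q_1=\xi s+Q_1^2$ exactly. The window $\xi_{\min}<\xi<\xi_{\max}$, together with~\eqref{region}, gives $h_-<h<h_+$, where
\begin{equation}\label{limits}
 h_-=\max\Big(a_2+b,\ \operatorname{arsinh}\frac{\xi_{\min}s+Q_1^2}{2m_pQ_1}\Big),\qquad
 h_+=\min\Big(Y-a_1,\ \operatorname{arsinh}\frac{\xi_{\max}s+Q_1^2}{2m_pQ_1}\Big).
\end{equation}
Writing $x=x_2$ and doubling the result, since either proton can be the intact one, we arrive at the main formula:
\begin{equation}\label{main}
 \boxed{\begin{gathered}
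 \frac{d\sigma_{pp\to p\mu^+\mu^-X}}{dW^2}=\frac{\alpha^2}{4\pi^2s(s-4m_p^2)}
 \iiint\limits_{h_-<h_+}\frac{dQ_1^2}{Q_1^2}\,\frac{dQ_2^2}{Q_2^2}\,\frac{dx}{x^3}\,\sqrt X\,K,\\
 K=\sum_{n=0}^6\Pi_n\big[J_n(h_+)-J_n(h_-)\big].
 \end{gathered}}
\end{equation}
Here $A_1,B_1$ are taken from~\eqref{elastic} and $A_2,B_2$ from~\eqref{rho}, with $x$ running over the inelastic region. No approximation was made between Eqs.~\eqref{master} and~\eqref{main}. The cutoff $\hat q$ of~\cite{g1} and the constituent quark mass of~\cite{g2,g3} do not appear. Resonances and the region of small $Q_2^2$ enter through the measured $F_1$ and $F_2$. Cuts on $Q_1^2$, $Q_2^2$ or the mass of the hadronic system merely restrict the domain. If both protons stay intact, the same kernel turns~\eqref{diff} into a two-fold integral.

The exchange of a $Z$ boson at the inelastic vertex does not change the kernel. The interference of the vector and axial couplings of the muon is odd under $k_1\leftrightarrow k_2$ by charge conjugation, so it cancels for charge-symmetric cuts. The square of the axial amplitude equals that of the vector one up to a term of relative order $m^2/Q_2^2$ (see the Appendix). Both squares, contracted with $\rho_1$, are real Hermitian tensors and hence symmetric. The structure function $F_3$ therefore drops out at any photon energy, and not only in the soft limit used in~\cite{g3}. With the hadronic weak current taken as conserved, it is enough to replace $F_{1,2}$ by the usual neutral-current combinations
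\begin{equation}\label{Z}
 F_j\to F_j-g_V\eta_ZF_j^{\gamma Z}+(g_V^2+g_A^2)\eta_Z^2F_j^Z,\qquad
 \eta_Z=\frac{Q_2^2}{(Q_2^2+M_Z^2)\sin^22\theta_W},
\end{equation}
where $g_V=-\frac12+2\sin^2\theta_W$ and $g_A=-\frac12$. The neglected muon mass term is of order $\eta_Z^2m^2/Q_2^2\lesssim m^2/M_Z^2$. The $Z$ exchange at the elastic vertex, also neglected, is suppressed by $Q_1^2/M_Z^2$.

Let us see what is lost in the earlier formulas. For $Q_1^2\ll W^2$ and $s\gg m_p^2$ we have $c_1\to1$, and only the first term of~\eqref{Rbar} remains. In this limit
\begin{equation}\label{limit}
 dh=\frac{d\xi}{\xi},\qquad c_0=\frac{2-\xi}{\xi r_1},\qquad c_2=\frac{2-\zeta}{\zeta r_2},\qquad \zeta=\frac{W^2+Q_2^2}{x\xi s}.
\end{equation}
The integral over $Q_1^2$ separates into the known elastic photon flux~\cite{budnev,kniehl}, which is elementary for dipole form factors:
\begin{equation}\label{flux}
 f(\xi)=\frac{\alpha\xi}{2\pi}\int\frac{dQ_1^2}{Q_1^2}\,\bar\rho_1^T
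 =\frac{\alpha}{\pi\xi}\int\limits_{m_p^2\xi^2/(1-\xi)}^\infty\frac{dQ_1^2}{Q_1^2}
 \Big[\Big(1-\xi-\frac{m_p^2\xi^2}{Q_1^2}\Big)\frac{B_1}{r_1^2}+\frac{\xi^2}2A_1\Big].
\end{equation}
In the parton model $A_2=B_2=F_2$ and $r_2=1$, so that
\begin{equation}
 \rho_2^T=\frac{2F_2}{\zeta^2}\Big(1-\zeta+\frac{\zeta^2}2\Big),\qquad \rho_2^S=\frac{4F_2}{\zeta^2}(1-\zeta).
\end{equation}
The density matrices of~\cite{g1,g3} follow if the familiar factors in parentheses are replaced by unity. But $\zeta$ is integrated up to $1$, so the error does not vanish at high energy. For example, let $F_2\propto x^{-\epsilon}$ with $\epsilon>0$. The integral over $x$ averages the two factors with the weight $\zeta^{\epsilon-1}$. Both decrease with $\zeta$, so their averages are at most those over $0<\zeta<1$, namely $1/(1+\epsilon)+\epsilon/(4+2\epsilon)$ and $1/(1+\epsilon)$. For $\epsilon=0.3$ these are $0.83$ and $0.77$. In this example the soft-photon approximation overestimates the transverse part by about $20\%$ or more, and the scalar part by at least $30\%$.

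We return to the exact expression and show that, for full acceptance, it factorizes. Either proton may now be elastic or inelastic. We take the Laplace transform in $Y$, a method developed for ladder equations~\cite{nr,as}. With $C_i=A_i-B_i/3$, the factors in~\eqref{Rbar} are
\begin{align}
 2\bar\rho_1^T&=2C_1+\tfrac23B_1P_2(c_0)P_2(c_1),&\bar\rho_1^S&=-C_1+\tfrac23B_1P_2(c_0)P_2(c_1),\nonumber\\
 2\rho_2^T&=2C_2+\tfrac23B_2P_2(c_2),&\rho_2^S&=-C_2+\tfrac23B_2P_2(c_2).\label{spin}
\end{align}
So $K$ is a combination of the integrals over the range~\eqref{region} of $1$, $P_2(c_2)$, $P_2(c_0)P_2(c_1)$ and $P_2(c_0)f_j$, where
\[
 f_0=P_2(c_1)P_2(c_2),\qquad f_1=c_1s_1c_2s_2,\qquad f_2=s_1^2s_2^2 .
\]
Put $h=a_2+b+\delta$ and $Y=h+a_1+\delta'$, with $\delta,\delta'\ge0$. Let $t_i=\tanh a_i=1/r_i$ and $\kappa=\coth b=\nu/\sqrt X$. Equation~\eqref{cs} gives $c_0=c(\delta';t_1,\tanh h)$ and $c_2=c(\delta;t_2,\kappa)$, where
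\[
 c(\delta;t,t')=1+(1+tt')(\cosh\delta-1)+(t+t')\sinh\delta .
\]
For $\operatorname{Re}\lambda>2$ we have
\begin{equation}\label{lemma}
 \int_0^\infty e^{-\lambda\delta}P_2\big(c(\delta;t,t')\big)d\delta=\frac{\Phi(t)\Phi(t')}{\Lambda},\qquad
 \Phi(t)=\lambda^2+3\lambda t+3t^2-1,
\end{equation}
where $\Lambda=\lambda(\lambda^2-1)(\lambda^2-4)$. To verify this, expand $P_2=1+3(c-1)+\frac32(c-1)^2$ and use the transforms
\begin{gather}
 \cosh\delta-1\to\frac{\lambda^2-4}\Lambda,\qquad \sinh\delta\to\frac{\lambda(\lambda^2-4)}\Lambda,\qquad \sinh^2\delta\to\frac{2(\lambda^2-1)}\Lambda,\nonumber\\
 (\cosh\delta-1)^2\to\frac6\Lambda,\qquad (\cosh\delta-1)\sinh\delta\to\frac{3\lambda}\Lambda.\label{table}
\end{gather}

We omit the common factor $e^{-\lambda(a_1+a_2+b)}$. The transforms of the first two integrals are then $1/\lambda^2$ and $\Phi(t_2)\Phi(\kappa)/(\lambda\Lambda)$. For the others we use the exchange $1\leftrightarrow2$, under which the measure $dh\,d\psi$ is invariant by~\eqref{ps}. The function $P_2(c_0)P_2(c_1)$ is the $\psi$ average of $P_2(e_1u_1)$, the mirror image of $P_2(c_2)$. So the third transform is $\Phi(t_1)\Phi(\kappa)/(\lambda\Lambda)$.

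Likewise, $P_2(c_0)f_j$ is the $\psi$ average of $f_j\cos j\tilde\varphi$ built from $u_1$ and $u_2$ instead of $v$ and $u_2$. Its integral is therefore symmetric in $a_1$ and $a_2$. Applying~\eqref{lemma} to $\delta'$, we find that its transform is
\[
 \frac{\Phi(t_1)}\Lambda\,\Psi_j(t_2),\qquad \Psi_j(t_2)=\int_0^\infty e^{-\lambda\delta}\,\Phi(\tanh h)\,f_j\,d\delta .
\]
Symmetry requires that $\Psi_j(t_2)/\Phi(t_2)$ be independent of $t_2$. We evaluate this ratio at $a_2\to\infty$. The limit may be taken under the integral, since $c_1\le\kappa$ and $c_2\le(1+\kappa)e^\delta$. It gives $\tanh h=1$, $c_1=\kappa-(\kappa-1)e^{-\delta}$ and $c_2=(\kappa+1)e^\delta-\kappa$. In terms of $w=2\kappa(\cosh\delta-1)+2\sinh\delta$ we have $c_2-c_1=w$ and $c_1c_2=1+\kappa w$. The ratios are thus the transforms of
\[
 f_0=1+3\kappa w+\tfrac34(3\kappa^2-1)w^2,\qquad f_1=\sqrt{\kappa^2-1}\,w(1+\kappa w),\qquad f_2=(\kappa^2-1)w^2 .
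\]
By~\eqref{table}, $w\to2(\lambda+\kappa)(\lambda^2-4)/\Lambda$ and $w^2\to8\Phi(\kappa)/\Lambda$.

Finally, $e^{-a_1-a_2-b}=m_p^2x_{N1}x_{N2}/(\nu+\sqrt X)$, where $x_N=2x/(1+r)$ is the Nachtmann variable. The integrals over $x_1$ and $x_2$ separate into
\begin{equation}\label{moments}
 \mathcal M_0=\int\frac{dx}{x^3}\,x_N^\lambda\Big(2xF_1-\frac{r^2}3F_2\Big),\qquad
 \mathcal M_2=\frac23\int\frac{dx}{x^3}\,x_N^\lambda\,\frac{3+3\lambda r+(\lambda^2-1)r^2}{(\lambda+1)(\lambda+2)}\,F_2 .
\end{equation}
Up to normalization these are the Nachtmann moments of order $\lambda-1$~\cite{nachtmann}. If $xF_1$ and $F_2$ are $O(x^{-\epsilon})$ with $\epsilon\ge0$, all integrals converge absolutely for $\operatorname{Re}\lambda>2+\epsilon$. Collecting the terms, with $s=2m_p^2(1+\cosh Y)$, we obtain
\begin{multline}\label{fact}
 \int_0^\infty dY\,e^{-\lambda Y}s(s-4m_p^2)\frac{d\sigma}{dW^2dQ_1^2dQ_2^2}\\
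 =\frac{\alpha^2\sqrt X}{8\pi^2\lambda^2Q_1^2Q_2^2}\Big(\frac{m_p^2}{\nu+\sqrt X}\Big)^{\lambda}
 \sum_{j,l=0,2}\mathcal M_j(\lambda,Q_1^2)\,H_{jl}\,\mathcal M_l(\lambda,Q_2^2),
\end{multline}
where, with $d_\lambda=(\lambda-1)(\lambda-2)$,
\begin{align}
 H_{00}={}&4\sigma_{TT}-2\sigma_{TS}-2\sigma_{ST}+\sigma_{SS},\nonumber\\
 d_\lambda H_{20}={}&\Phi(\kappa)(2\sigma_{TT}-\sigma_{TS}+2\sigma_{ST}-\sigma_{SS}),\nonumber\\
 d_\lambda H_{02}={}&\Phi(\kappa)(2\sigma_{TT}+2\sigma_{TS}-\sigma_{ST}-\sigma_{SS}),\label{H}\\
 d_\lambda^2H_{22}={}&\big[(\lambda^2-4)(\lambda^2+6\lambda\kappa+6\kappa^2-1)+6(3\kappa^2-1)\Phi(\kappa)\big](\sigma_{TT}+\sigma_{TS}+\sigma_{ST}+\sigma_{SS})\nonumber\\
 &+9(\kappa^2-1)\Phi(\kappa)\tau_{TT}-18\sqrt{\kappa^2-1}\,\big[(\lambda+\kappa)(\lambda^2-4)+4\kappa\Phi(\kappa)\big]\tau_{TS}.\nonumber
\end{align}
This is an exact counterpart of the equivalent photon formula, with no power corrections. The matrix $H$ does not depend on the proton. Once the moments are tabulated, even the double-dissociative spectrum takes three integrations: over $Q_1^2$, over $Q_2^2$, and along the inversion contour in $\lambda$.

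As a check, take $t_i=\kappa=1$ and $A_i=B_i=1$. The coefficient of $\sigma_{TT}$ in the transform of $K$ becomes $[2(\lambda^2-\lambda+2)/(\lambda d_\lambda)]^2$, which is proportional to the squared moment of the splitting function $[1+(1-\zeta)^2]/\zeta$. Its inverse is $4[(2e^\Delta+1)^2\Delta-2(e^\Delta-1)(3e^\Delta+1)]$ with $\Delta=Y-a_1-a_2-b$. Up to the factor $4e^{2\Delta}$, this is Low's luminosity function~\cite{low}.

It remains to include cuts on the individual muons in the laboratory frame. For this purpose only, we follow~\cite{g2} in neglecting $m$ and treating the first photon as real and collinear: $q_1=\xi E(1,0,0,1)$, with the flux~\eqref{flux}. We make no expansion in $Q_2/W$ or $\zeta$. In the rest frame of the pair, let $z$ be the cosine of the angle between $\bm k_1$ and $\bm q_1$, and let $\varphi$ be the azimuth of $\bm k_1$ measured from $n_\perp$. Equation~\eqref{real} of the Appendix gives
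\begin{gather}
 2\rho_2^T\sigma_{TT}+\rho_2^S\sigma_{TS}\ \to\ \frac{\pi\alpha^2W^2}{\nu^3}\big(G_0+G_1\cos\varphi+G_2\cos2\varphi\big)\frac{dz}{1-z^2}\frac{d\varphi}{2\pi},\nonumber\\
 G_0=\rho_2^T\,\frac{W^4+Q_2^4}{2W^2}(1+z^2)+\rho_2^SQ_2^2(1-z^2),\label{G}\\
 G_1=-B_2c_2s_2\frac{Q_2}W(W^2-Q_2^2)\,z\sqrt{1-z^2},\qquad G_2=\tfrac12B_2s_2^2Q_2^2(1-z^2),\nonumber
\end{gather}
with $c_2$ from~\eqref{limit}. Such azimuthal harmonics are known from $e^+e^-$ collisions~\cite{arteaga}. We now solve the laboratory cuts for $\varphi$.

Let $z_{1,2}=(1\mp z)/2$ and $k_*=W\sqrt{z_1z_2}$. Up to multiples of $q_1$,
\[
 k_{1,2}=z_{1,2}\,k\pm k_*\hat x,\qquad p_2=\frac{p_2q_1}{\nu}\,k+m_ps_2\cosh a_2\;n_\perp ,
\]
where $\hat x$ is the transverse direction of the first muon in the pair frame. We project these relations onto the plane transverse to the beams. The projection annihilates $q_1$ and $p_2$, and it preserves the scalar products of vectors orthogonal to $q_1$. The second relation shows that the transverse momentum $q_T$ of the pair is opposite to the image of $n_\perp$. We obtain
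\begin{gather}
 q_T^2=(1-\zeta)Q_2^2-x^2\zeta^2m_p^2,\nonumber\\
 k_{1T,2T}^2=k_*^2+z_{1,2}^2q_T^2\mp2z_{1,2}\,k_*q_T\cos\varphi,\qquad e^{\eta_i}=\frac{\xi Ek_{iT}}{z_i\nu},\label{lab}
\end{gather}
where the pseudorapidities $\eta_i$ follow from $k_iq_1=z_i\nu$. The cuts $k_{iT}>\hat p_T$ and $|\eta_i|<\hat\eta$ become
\begin{equation}\label{cut1}
 \max\Big(\hat p_T,\frac{z_i\nu}{\xi E}e^{-\hat\eta}\Big)<k_{iT}<\frac{z_i\nu}{\xi E}e^{\hat\eta},\qquad i=1,2 .
\end{equation}
After squaring they are linear in $\cos\varphi$, so they select at most one interval in $0\le\varphi\le\pi$. Let $\vartheta$ be the angle between $\bm k_{1T}$ and $-\bm k_{2T}$. The vector and scalar products of these vectors show that the acoplanarity cut $\vartheta<\hat\vartheta<\pi/2$ is
\begin{equation}\label{cut2}
 q_T\big(\sin\varphi-z\tan\hat\vartheta\cos\varphi\big)<k_*\big(1-q_T^2/W^2\big)\tan\hat\vartheta .
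\end{equation}
The left side is proportional to $\sin(\varphi-\varphi_0)$ with $\tan\varphi_0=z\tan\hat\vartheta$. Together, \eqref{cut1} and~\eqref{cut2} leave at most two intervals $(\varphi_-,\varphi_+)\subset[0,\pi]$ with elementary end points. A cut on $q_T$ does not involve $\varphi$. Combining~\eqref{diff}, \eqref{flux} and~\eqref{G}, and counting both protons, we get
\begin{multline}\label{fid}
 \frac{d\sigma_{\rm fid}}{dW^2}=\frac{\alpha^3W^2}{\pi s^2}\int\limits_{\xi_{\min}}^{\xi_{\max}}\frac{f(\xi)\,d\xi}{\xi^2}
 \iint\limits_{0<q_T^2<\hat q_T^2}\frac{dQ_2^2}{\nu^2Q_2^2}\frac{dx}{x^3}\int\limits_{-1}^1\frac{dz}{1-z^2}\\
 \times\sum_{\rm intervals}\Big[G_0\varphi+G_1\sin\varphi+\tfrac12G_2\sin2\varphi\Big]_{\varphi_-}^{\varphi_+}.
\end{multline}

The acoplanarity cut has no effect on back-to-back muons and is therefore absent from the formula of~\cite{g2}. It is not a small correction. For $q_T\ll W$ and $\hat\vartheta\ll1$, condition~\eqref{cut2} accepts the fraction $(2/\pi)\arcsin\min(1,\hat\vartheta k_*/q_T)$ of the azimuths. The ATLAS selection~\cite{atlas} has $\hat\vartheta=0.01\pi$ and $\hat q_T=5$~GeV. For $k_*=25$~GeV the losses begin at $q_T\approx0.8$~GeV, and only about $10\%$ of the pairs with $q_T=5$~GeV pass.

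\section*{Conclusions}

The photon-fusion spectrum in $pp\to p\mu^+\mu^-X$ is given exactly by the three-fold integral~\eqref{main}, for any window of the proton energy loss. It combines the lowest-order accuracy of the numerical structure function calculations with the number of integrations of the approximate formulas of~\cite{g1,g3}. The $Z$ exchange is added by the substitution~\eqref{Z}. For full acceptance the cross section factorizes into Nachtmann moments, Eq.~\eqref{fact}. Equations~\eqref{main} and~\eqref{fact} use only the decomposition~\eqref{six}, so they also apply to other centrally produced systems and to non-standard muon couplings. Equation~\eqref{fid} includes the laboratory cuts on the muons, with the first photon taken as real.

We have not evaluated the integrals numerically, and the percentages above are analytic illustrations. As in~\cite{g1,g3}, radiative corrections, pair emission from the hadronic lines and strong rescattering of the protons are not included. The last effect, modelled in~\cite{superchic}, must be taken into account in a comparison with data.

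\section*{Appendix}

Without an angular cut, the six functions in~\eqref{six} are known~\cite{budnev}. We derive them here to fix the signs, to allow for the cut and to obtain Eq.~\eqref{G}. In the rest frame of the pair, let the first muon have the velocity $\bm\beta=(\beta_\perp,0,z)$, with $\beta^2=1-4m^2/W^2$. The denominators of the two muon propagators are $-(\nu\mp\sqrt Xz)$, and their product is $D=\nu^2-Xz^2$. For real polarizations with $\varepsilon_iq_i=0$, the Dirac equation gives, up to a phase,
\begin{gather}
 M=4\pi\alpha\,\bar u(k_1)\Big[\frac{(2\varepsilon_1k_1-\hat\varepsilon_1\hat q_1)\hat\varepsilon_2}{\nu-\sqrt Xz}
 +\frac{\hat\varepsilon_2(\hat q_1\hat\varepsilon_1-2\varepsilon_1k_2)}{\nu+\sqrt Xz}\Big]v(k_2)
 =\frac{8\pi\alpha}D\,\bar u(k_1)\big(\hat V-\nu\Gamma_3\big)v(k_2),\\
 V=\chi\varepsilon_2-\sqrt Xz\,S,\qquad \chi=\nu\,\varepsilon_1(k_1-k_2)+\sqrt Xz\,(\varepsilon_1k),\qquad S=(q_1\varepsilon_2)\varepsilon_1-(\varepsilon_1\varepsilon_2)q_1 .\nonumber
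\end{gather}
Here a hat denotes contraction with the Dirac matrices, and $\Gamma_3$ is the antisymmetrized product $\hat\varepsilon_1\hat q_1\hat\varepsilon_2$. Taking the trace, we get
\begin{gather}
 \sum|M|^2=\frac{8W^2(4\pi\alpha)^2}{D^2}\langle U,U\rangle,\qquad
 \langle U,U'\rangle=\bm U\cdot\bm U'-(\bm\beta\cdot\bm U)(\bm\beta\cdot\bm U')+(1-\beta^2)U_0U_0',\\
 \bm U=\bm V+\nu\,\bm\beta\times\big(\varepsilon_1^0\,\bm q_1\times\bm\varepsilon_2+\tilde\omega_1\,\bm\varepsilon_2\times\bm\varepsilon_1+\varepsilon_2^0\,\bm\varepsilon_1\times\bm q_1\big),\qquad
 U_0=\nu\,\bm\varepsilon_1\cdot(\bm q_1\times\bm\varepsilon_2).\nonumber
\end{gather}
For the polarizations $x$, $y$ and $S$ (the last meaning $e_i$), the components $(\bm U;U_0)$ are
\begin{align}
 U_{xx}&=-W(\nu\beta_\perp,0,\tilde q^2z;0),&U_{yy}&=-W(0,0,\tilde q^2z;0),\nonumber\\
 U_{xy}&=-\nu(0,\tilde\omega_2\beta_\perp,0;\tilde q),&U_{yx}&=-\nu(0,\tilde\omega_1\beta_\perp,0;-\tilde q),\nonumber\\
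 U_{xS}&=Q_2(Q_1^2z,0,-\nu\beta_\perp;0),&U_{Sx}&=-Q_1(Q_2^2z,0,-\nu\beta_\perp;0),\label{U}\\
 U_{yS}&=Q_2(0,Q_1^2z,0;0),&U_{Sy}&=-Q_1(0,Q_2^2z,0;0),\nonumber\\
 U_{SS}&=Q_1Q_2W(0,0,z;0).\nonumber
\end{align}
The scalar amplitudes vanish at $Q_i\to0$, as gauge invariance requires.

The muon phase space, averaged over the azimuth, is $dz/16\pi$. With the cut $|z|<z_0\le\beta$, each of the six functions equals
\begin{equation}\label{sig}
 \frac{2\pi\alpha^2W^2}{\sqrt X}\int_{-z_0}^{z_0}\frac{n\,dz}{D^2}.
\end{equation}
Comparison of the azimuthal average with~\eqref{six} gives the numerators. With $|U|^2=\langle U,U\rangle$, $\beta_\perp^2=\beta^2-z^2$ and sums over $j,l=x,y$, they are
\begin{align}
 4n(\sigma_{TT})&=\textstyle\sum|U_{jl}|^2\nonumber\\
 &=W^2\nu\beta_\perp^2\big[\nu(1-\beta_\perp^2)-2\tilde q^2z^2\big]+2X\tilde q^2z^2(1-z^2)
 +\nu^2\big[(\tilde\omega_1^2+\tilde\omega_2^2)\beta_\perp^2+2(1-\beta^2)\tilde q^2\big],\nonumber\\
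 4n(\tau_{TT})&=|U_{xx}+U_{yy}|^2-|U_{xy}-U_{yx}|^2\nonumber\\
 &=W^2\nu\beta_\perp^2\big[\nu(1-\beta_\perp^2)-4\tilde q^2z^2\big]+4X\tilde q^2z^2(1-z^2)
 -\nu^2\big[(\tilde\omega_1-\tilde\omega_2)^2\beta_\perp^2+4(1-\beta^2)\tilde q^2\big],\nonumber\\
 2n(\sigma_{TS})&=\textstyle\sum|U_{jS}|^2=Q_2^2\big[2Q_1^4z^2+\beta_\perp^2(D+W^2Q_1^2z^2)\big],\\
 n(\sigma_{SS})&=|U_{SS}|^2=Q_1^2Q_2^2W^2z^2(1-z^2),\nonumber\\
 4n(\tau_{TS})&=-\textstyle\sum\big(\langle U_{jj},U_{SS}\rangle+\langle U_{jS},U_{Sj}\rangle\big)
 =Q_1Q_2\big[2z^2D+\beta_\perp^2(\nu^2+Xz^2-2\nu W^2z^2)\big].\nonumber
\end{align}
The function $\sigma_{ST}$ follows from $\sigma_{TS}$ by $Q_1\leftrightarrow Q_2$. Each $n$ is quadratic in $z^2$. Substituting $z^2=(\nu^2-D)/X$, we write $n=n^{(0)}+n^{(1)}D+n^{(2)}D^2$ and find
\begin{equation}
 \int_{-z_0}^{z_0}\frac{n\,dz}{D^2}=\frac{n^{(0)}z_0}{\nu^2(\nu^2-Xz_0^2)}
 +\Big(\frac{n^{(0)}}{2\nu^2}+n^{(1)}\Big)\frac1{\nu\sqrt X}\ln\frac{\nu+\sqrt Xz_0}{\nu-\sqrt Xz_0}+2n^{(2)}z_0 .
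\end{equation}
For $z_0=\beta$, $Q_1=0$ and $m\ll W$, this reproduces $\sigma_{TT}$ and $\sigma_{TS}$ of~\cite{g1}.

For $Q_1=m=0$ we have $D=\nu^2\beta_\perp^2$. Summing over the two polarizations of the first photon and contracting with $\rho_2$, we find from~\eqref{U} that $\langle U,U\rangle$ is replaced by $\nu^2\beta_\perp^2$ times
\begin{multline}\label{real}
 A_2\big[(\tilde\omega_1^2+\tilde\omega_2^2)(1+z^2)-Q_2^2\beta_\perp^2\big]\\
 +B_2\big[(c_2Q_2\beta_\perp-s_2\tilde\omega_2z\cos\varphi)^2+s_2^2\tilde\omega_2^2\sin^2\varphi+s_2^2\tilde\omega_1^2(\cos^2\varphi+z^2\sin^2\varphi)\big].
\end{multline}
With $\tilde\omega_{1,2}=(W^2\pm Q_2^2)/2W$ this equals $G_0+G_1\cos\varphi+G_2\cos2\varphi$. Equation~\eqref{sig} and the factor $1/2$ from the polarization average give the normalization in~\eqref{G}.

The axial amplitude is obtained by $v(k_2)\to\gamma_5v(k_2)$, which only reverses the sign of the $m^2$ term in the trace. This adds to $\langle U,U\rangle$ the quantity
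\[
 \frac{4m^2}{W^2}\big[\varepsilon_2^2(\chi^2-\nu^2Q_1^2\varepsilon_1^2)-DS^2\big].
\]
Its largest part comes from $S^2=-X/Q_2^2$ in $\sigma_{TS}$ and is of relative order $m^2/Q_2^2$, as used in~\eqref{Z}.

\end{document}
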